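\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\QED}{\hfill$\square$}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\va}{\mathbf{a}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf Jordan-Wigner transformation for the quantum Szeg\H{o} model and excitations of the Laughlin state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
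\maketitle

\begin{abstract}
The quantum Szeg\H{o} model describes chiral bosons on a circle with a contact interaction, and it has the bosonic Laughlin state as a zero-energy state.
De Clerck, Evnin and Vinet identified its spectrum with that of a lattice fermion model, and they posed the problem of finding an explicit relation between the boson and the fermion operators.
We solve this problem in both directions: the boson field is a resolvent built from two Cauchy-type matrices with fermionic entries, and each fermion is a time average of boson operators times an explicit string.
As applications we solve the Heisenberg equation of motion, and we compute the one-particle Green's function of the Laughlin state for every particle number and in the thermodynamic limit.
\end{abstract}

\section{Introduction}
Several of the best understood interacting quantum systems in one dimension are solved by rewriting them in terms of fermions.
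A matching of eigenvalues is enough for thermodynamics, whereas correlation functions require formulas for the operators themselves, the prototype being the Jordan-Wigner transformation \cite{JW}.
Our subject is the {\em quantum Szeg\H{o} model}, also called chiral Lieb-Liniger gas. Its Hamiltonian and momentum are
\begin{equation}
\label{H}
H=\frac12\sum_{j+k=l+m}a_j^\dag a_k^\dag a_la_m,\qquad M=\sum_k k\,a_k^\dag a_k ,
\end{equation}
where $[a_k,a_l^\dag]=\delta_{kl}$ and all mode numbers are non-negative.

The classical version of \eqref{H} is the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG1}, who solved it using a pair of Hankel operators \cite{GG2,GG3}.
The quantum model was introduced by Evnin and Piensuk \cite{EP}.
De Clerck and Evnin studied its conservation laws \cite{DE1} and determined its spectrum \cite{DE2}.
The work closest to ours is that of De Clerck, Evnin and Vinet \cite{DEV}.
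Using new Cherednik operators, they showed that the eigenstates are labeled by finite sets of non-negative integers.
If such a set is read as a configuration of lattice fermions $c_s$, $s\geq0$, then
\begin{equation}
\label{Hferm}
H=\sum_{s\geq 1} s\,n_sn_{s-1},\qquad M=\sum_{s\geq1} s\,n_s(1-n_{s-1})\qquad (n_s=c_s^\dag c_s).
\end{equation}
This identification concerns the conserved operators only.
To relate the $a_k$ and the $c_s$ explicitly, in the manner of Jordan and Wigner, is stated as an open problem in \cite{DEV}.

We solve this problem. The role of the Jordan-Wigner sign is shared by two further strings,
\begin{equation}
\label{J}
J^\pm_s\equiv\prod_{r\geq0,\; r\neq s}\Bigl(1\pm\frac{n_r}{s-r}\Bigr)^{1/2},
\end{equation}
and our formula for the boson field is
\begin{equation}
\label{psi}
\psi(z)\equiv\sum_{k\geq0}a_kz^k=\alpha\,(1-zBA)^{-1}\xi .
\end{equation}
Here $\xi$ is a column of fermion annihilation operators multiplied by strings, $\alpha$ is a row of strings, and $A$ and $B$ are matrices of Cauchy type with entries of the same kind; see Theorem~\ref{Thm:Main}.
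In words: {\em the fermionic expression in \eqref{psi} is a canonical boson field, and substituting it in \eqref{H} gives \eqref{Hferm}.}
This yields every matrix element of $a_k$ between eigenstates as an explicit finite sum.

The structure of \eqref{psi} is that of the classical inverse spectral formula in \cite{GG3}, and the idea of representing the shift operator by Cauchy matrices between two eigenbases comes from there.
The quantum matrices have additional entries at the places where a Cauchy denominator vanishes. These entries allow clusters of fermions to move, merge and split.
Since different terms in \eqref{psi} interfere, it is essential to control the signs of all eigenstates simultaneously.

We also invert the transformation.
For this we show that certain matrix elements between states differing by one fermion are simple products; see Theorem~\ref{Thm:Inv}.

We give two applications.
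The first is a solution of the Heisenberg equation for $\psi(z)$ in terms of the initial boson operators (Corollary~\ref{Cor:Heis}), which is a quantum counterpart of the explicit formula in \cite{GG2}.
The second concerns the Laughlin state $\prod_{i<j}(z_i-z_j)^2$ \cite{Laughlin}.
The kernel of $H$ consists of Calogero-Sutherland states at coupling two \cite{DEV}, and correlation functions of the latter model are well understood \cite{HZ,Ha,LPS}.
Adding a boson to the Laughlin state leads out of this kernel, so these results do not give the Green's function of $H$.
We compute this function in Proposition~\ref{Prop:Green}, and its thermodynamic limit in Corollary~\ref{Cor:Limit}.

We proceed as follows.
Section~\ref{sec:Model} introduces the model and its Cherednik operators.
The formula in \eqref{psi} is stated precisely and proved in Section~\ref{sec:Main}, and it is inverted in Section~\ref{sec:Inv}.
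Section~\ref{sec:Laughlin} treats the Laughlin state, and Section~\ref{sec:Con} lists some open questions.
Routine verifications are deferred to Appendix~\ref{app}.

The Cherednik operators, their joint spectrum, the recursive construction of their eigenvectors, and the product formula in \eqref{Weyl} are due to \cite{DEV}.
We rederive these facts, since they come out of the same induction which gives the signs and matrix elements that we need.
Results on Jack polynomials are quoted in Section~\ref{sec:Laughlin} only.

\medskip
\noindent{\bf Notation:}
The letters $R,S$ stand for finite subsets of $\N_0=\{0,1,\ldots\}$, and we drop the braces in $S\cup\{s\}$ and $S\setminus\{s\}$.
The {\em heads} of $S$ are the elements $s\in S$ with $s-1\notin S$.
Square roots are non-negative, $x_+=\max(x,0)$, and $X^\dag$ is the adjoint of $X$.
All spaces are algebraic direct sums of finite dimensional Hilbert spaces, and functions of operators are defined on these summands.

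\section{Quantum Szeg\H{o} model}
\label{sec:Model}
This section fixes our conventions and gathers the algebraic relations on which the proofs rest.

\subsection{Definition and basic facts}
Let $\cP_N=\C[z_1,\ldots,z_N]$, with the inner product for which the monomials are orthonormal, and let $\cF_N\subset\cP_N$ be the symmetric polynomials.
The boson Fock space is $\cF=\bigoplus_N\cF_N$.
For $f\in\cF_N$, $a_kf$ is $\sqrt N$ times the coefficient of $z^k$ in $f(z,z_1,\ldots,z_{N-1})$.
Then $M$ is the degree, and $H=\sum_{i<j}h_{ij}$ with
\begin{equation}
\label{hij}
h_{ij}\,z_i^pz_j^q=\sum_{m=0}^{p+q}z_i^mz_j^{p+q-m},\qquad\text{i.e.,}\qquad
h_{ij}f=\frac{z_if|_{z_j\to z_i}-z_jf|_{z_i\to z_j}}{z_i-z_j}.
\end{equation}
For fixed $p+q$, $h_{ij}$ is the matrix with all entries equal to one.
Hence $h_{ij}\geq0$, and a symmetric polynomial lies in $\ker H$ if and only if it vanishes for $z_1=z_2$.
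Equivalently, it is divisible by $\Delta^2$, where $\Delta=\prod_{i<j}(z_i-z_j)$.

\subsection{Cherednik operators and quantum numbers}
Let $\sigma_{ij}$ exchange $z_i$ and $z_j$, and set $\sigma_i=\sigma_{i,i+1}$.
The Cherednik operators of \cite{DEV} on $\cP_N$ can be written as
\begin{equation}
\label{Y}
Y_i=z_i\frac{\partial}{\partial z_i}+\sum_{j\neq i}r_{ij}+\sum_{j>i}\sigma_{ij},\qquad
r_{ij}\,z_i^pz_j^q=\sum_{m=0}^{q-1}z_i^mz_j^{p+q-m}.
\end{equation}
Let $T$ be multiplication by $z_1$, let $(\omega f)(z)=f(z_2,\ldots,z_N,z_1)$, and let $\Gamma=T\omega$ be the raising operator of Knop and Sahi \cite{KS}.
We use two maps from $\cP_{N-1}$ to $\cP_N$,
\begin{equation}
(\iota f)(z)=f(z_2,\ldots,z_N),\qquad
Df=\sum_{j<N}\frac{f-f|_{z_j\to z_N}}{z_j-z_N}.
\end{equation}
The maps $\iota$ and $\Gamma$ are isometries, and $\cP_N=\iota\cP_{N-1}\oplus\Gamma\cP_N$ is an orthogonal sum.

\begin{lemma}
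\label{Lem:Rel}
The $Y_i$ are commuting self-adjoint operators with $\sum_iY_i=M+\sum_{i<j}h_{ij}$.
The following identities between maps into $\cP_N$ hold whenever both sides are defined:
\begin{subequations}
\begin{gather}
\sigma_iY_i-Y_{i+1}\sigma_i=1,\qquad \sigma_iY_j=Y_j\sigma_i\quad(j\neq i,i+1),\label{Ra}\\
Y_{i+1}\iota=\iota Y_i,\qquad Y_{i+1}\Gamma=\Gamma Y_i,\qquad Y_iD=DY_i,\label{Rb}\\
\iota^\dag Y_1\iota=N-1,\qquad \Gamma^\dag Y_1\iota=D,\qquad \Gamma^\dag Y_1\Gamma=Y_N+1,\label{Rc}\\
\sigma_{i+1}\iota=\iota\sigma_i,\qquad\sigma_{i+1}\Gamma=\Gamma\sigma_i,\label{Rd}\\
\sigma_1\iota\iota=\iota\iota,\qquad \sigma_1\iota\Gamma=\Gamma\iota,\qquad\sigma_1\Gamma^2=\Gamma^2\sigma_{N-1},\label{Re}\\
D\iota=\iota D,\qquad D\Gamma=\Gamma\sigma_{N-1}D+\iota .\label{Rf}
\end{gather}
\end{subequations}
\end{lemma}

(These identities are checked in Appendix~\ref{app:Rel}.)

Let $\cY_N$ be the set of sequences $y=(y_1,\ldots,y_N)$ of distinct elements of $\N_0$.
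We also write $y$ for the underlying set. Define
\begin{equation}
\begin{split}
\cA(S)&=\{u\in\N_0\setminus S:\ u=0\text{ or }u-1\in S\},\\
\cB(S)&=\{v\in\N_0\setminus S:\ v+1\in S\}.
\end{split}
\end{equation}
Let $\Sigma(y)$ be the set of entries $y_i$ for which $y_i-1$ does not occur among $y_{i+1},\ldots,y_N$, and let $\deg y$ be their sum.
For $u,v\notin y$,
\begin{equation}
\label{Sigma}
\Sigma(u,y)=\begin{cases}\Sigma(y)&(u-1\in y)\\ \Sigma(y)\cup u&(u-1\notin y)\end{cases},\qquad
\Sigma(y,v)=\bigl(\Sigma(y)\setminus(v+1)\bigr)\cup v .
\end{equation}
Thus $\deg(u,y)-\deg y$ equals $0$ for $u\in\cA(y)$ and $u$ otherwise, while $\deg(y,v)-\deg y$ equals $-1$ for $v\in\cB(y)$ and $v$ otherwise.

\section{Main result}
\label{sec:Main}
We now define the ingredients of \eqref{psi}, state the theorem, and prove it.

\subsection{Prerequisites}
Let $c_s$, $s\in\N_0$, be canonical fermions, and let $|S\rangle=c^\dag_{s_1}\cdots c^\dag_{s_N}|\emptyset\rangle$ for $S=\{s_1<\cdots<s_N\}$.
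The operators $d_s\equiv(-1)^{n_0+\cdots+n_{s-1}}c_s$ satisfy $d_s|S\rangle=|S\setminus s\rangle$ for $s\in S$.
We set $n_{-1}=0$. If $X$ is a function of the $n_r$, we write $X(S)$ for its eigenvalue on $|S\rangle$.

The strings in \eqref{J} are defined for all integers $s\geq-1$, and $J_s^\pm$ does not depend on $n_s$. Let
\begin{equation}
\label{dressed}
\begin{aligned}
\xi_u&=J^+_ud_u, &\qquad \alpha_0&=J^+_{-1},\quad \alpha_u=u^{-1/2}\,n_{u-1}J^+_{u-1}\quad(u\geq1),\\
\eta_v&=J^-_vd_v^\dag, & \beta_v&=(v+1)^{1/2}\,n_{v+1}J^-_{v+1}.
\end{aligned}
\end{equation}
We regard $\alpha,\eta$ as rows and $\xi,\beta$ as columns indexed by $\N_0$. The two matrices are
\begin{subequations}
\label{AB}
\begin{align}
A_{vu}&=\frac{\beta_v\alpha_u}{u-v-1}\quad(u\neq v+1),& A_{v,v+1}&=(1-n_v)(1-n_{v+1}),\\
B_{uv}&=\frac{\xi_u\eta_v}{u-v+1}\quad(v\neq u+1),& B_{u,u+1}&=-d_ud^\dag_{u+1}=c_uc^\dag_{u+1}.
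\end{align}
\end{subequations}
All sums in the matrix products below have finitely many non-zero terms on each state $|S\rangle$.

The numbers $\alpha_u(S)$ and $\beta_v(S)$ are positive for $u\in\cA(S)$ and $v\in\cB(S)$, respectively, and zero otherwise.
With $\Phi_S(x)\equiv\prod_{r\in S}(x-r)/(x-r-1)$, a comparison of residues and of the behavior at infinity gives
\begin{equation}
\label{PF}
\frac{\Phi_S(x)}{x}=\sum_{u\in\cA(S)}\frac{\alpha_u(S)^2}{x-u},\qquad
\frac{x}{\Phi_S(x)}=x-|S|-\sum_{v\in\cB(S)}\frac{\beta_v(S)^2}{x-v-1}.
\end{equation}
Note that $|\cA(S)|=|\cB(S)|+1$. For $u,v\notin S$ with $u\neq v+1$, \eqref{PF} implies
\begin{equation}
\label{ratio}
\alpha_u(S\cup v)^2=\frac{u-v}{u-v-1}\,\alpha_u(S)^2,\qquad
\beta_v(S\cup u)^2=\frac{u-v}{u-v-1}\,\beta_v(S)^2 .
\end{equation}

On the boson side we need the space $\cV=\bigoplus_N\cV_N$, where $\cV_N\subset\cP_{N+1}$ consists of the polynomials symmetric in $z_2,\ldots,z_{N+1}$.
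Expanding in $z_1$ identifies $\cV$ with finitely supported columns with entries in $\cF$.
Then $T$ is the shift and $\iota^\dag$ picks the entry with index $0$.
The column $\va=(a_m)_{m\geq0}$ is $\sqrt{N+1}$ times the inclusion $\cF_{N+1}\subset\cV_N$.
By \eqref{Y}, the restriction $L$ of $Y_1$ to $\cV$ has the matrix
\begin{equation}
\label{L}
L_{mn}=m\,\delta_{mn}+\sum_{l\geq0}a^\dag_{n+l}a_{m+l}.
\end{equation}
We set $K=T^\dag LT$ and $\chi_k=\sum_{l,m\geq0}a_l^\dag a_m^\dag a_{l+m+k+1}$, so that
\begin{equation}
\label{achi}
a_k=\iota^\dag(T^\dag)^k\va,\qquad \chi_k=\va^\dag(T^\dag)^{k+1}L\iota .
\end{equation}

\subsection{Fermion representation of the boson field}

\begin{theorem}
\label{Thm:Main}
There is an orthonormal basis $f_S\in\cF_{|S|}$ of $\cF$ such that, if $f_S$ is identified with $|S\rangle$, then \eqref{Hferm} holds and
\begin{equation}
\label{main}
a_k=\alpha\,(BA)^k\,\xi,\qquad \chi_k=\eta\,(AB)^k\,\beta\qquad(k\in\N_0).
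\end{equation}
\end{theorem}

(Section~\ref{subsec:Proof} contains the proof.)

Written out, the first formula is
\begin{equation}
\label{paths}
a_k=\sum \alpha_{u_k}B_{u_kv_k}A_{v_ku_{k-1}}\cdots B_{u_1v_1}A_{v_1u_0}\xi_{u_0},
\end{equation}
summed over all indices. Each term removes fermions at the sites $u_j$ and inserts fermions at the sites $v_j$.
For example, $f_{\{0,2\}}=(z_1-z_2)^2/\sqrt6$ and $f_{\{1\}}=z_1$, so that $\langle f_{\{1\}},a_1f_{\{0,2\}}\rangle=-2/\sqrt3$.
In \eqref{paths} this number arises from $(u_0,v_1,u_1)=(2,1,0)$ and $(0,1,2)$, which contribute $-\sqrt3/2$ and $-1/(2\sqrt3)$.

The proof also gives the time evolution, in a form which involves only bosons.

\begin{cor}
\label{Cor:Heis}
As power series in $z$, and for all real $t$,
\begin{equation}
\ee^{\ii tH}\psi(z)\ee^{-\ii tH}=\iota^\dag\bigl(1-z\,\ee^{-\ii tL}\ee^{\ii tK}T^\dag\bigr)^{-1}\ee^{-\ii tL}\,\va .
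\end{equation}
\end{cor}

This has the same form as the classical solution in \cite{GG2}, with $L$ and $K$ in place of the squares of the two Hankel operators.

\subsection{Proof of Theorem~\ref{Thm:Main}}
\label{subsec:Proof}
We begin with distinguishable particles.

\begin{prop}
\label{Prop:phi}
The spaces $\cP_N$ have orthonormal bases of real homogeneous polynomials $\phi_y$, $y\in\cY_N$, of degree $\deg y$, such that $Y_i\phi_y=y_i\phi_y$ and
\begin{subequations}
\begin{align}
\iota\phi_y&=\sum_{u\in\cA(y)}\alpha_u(y)\,\phi_{u,y},\label{Pa}\\
\Gamma^\dag\phi_{u,y}&=\sum_{v\notin y}A_{vu}(y)\,\phi_{y,v},\label{Pb}\\
\sigma_i\phi_y&=\delta\,\phi_y+\sqrt{1-\delta^2}\,\phi_{\sigma_iy},\qquad \delta=\frac1{y_i-y_{i+1}},\label{Pc}\\
D\phi_y&=\sum_{v\in\cB(y)}\beta_v(y)\,\phi_{y,v}.\label{Pd}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Let $\cP_N^d$ be the part of $\cP_N$ of degree $d$, and put $\phi_\emptyset=1$.
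We use induction on $(N,d)$ in lexicographic order.
At stage $(N,d)$ we construct the basis of $\cP_N^d$, prove \eqref{Pb} and \eqref{Pc} for its elements, and prove the instances of \eqref{Pa} and \eqref{Pd} with values in $\cP^d_N$.

{\em Step 1: The basis.}
The vectors $\iota\phi_y$ with $\deg y=d$ and $\Gamma\phi_{y,v}$ with $\deg(y,v)=d-1$, where $y\in\cY_{N-1}$, form an orthonormal basis of $\cP_N^d$.
By \eqref{Rb} they are eigenvectors of $(Y_2,\ldots,Y_N)$ with eigenvalue $y$.
The operator $Y_1$ preserves each of these joint eigenspaces.

If $\deg y\neq d$, the eigenspace is either zero or spanned by a single vector $\Gamma\phi_{y,v}$ with $v\notin\cB(y)$.
By \eqref{Rc}, $Y_1$ acts on this vector as $v+1$. We therefore define
\begin{equation}
\label{raise}
\phi_{u,y}=\Gamma\phi_{y,u-1}\qquad(u\notin y\cup\cA(y)),
\end{equation}
which gives \eqref{Pb} for such $u$.

If $\deg y=d$, the eigenspace has the basis $\iota\phi_y$ and $\Gamma\phi_{y,v}$, $v\in\cB(y)$.
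By \eqref{Rc}, and by \eqref{Pd} at stage $(N,d-1)$, the matrix of $Y_1$ in this basis has the diagonal entries $N-1$ and $v+1$.
Its only other non-zero entries are $\beta_v(y)$, between $\iota\phi_y$ and $\Gamma\phi_{y,v}$.
The Schur complement formula and \eqref{PF} give
\begin{equation}
\label{Weyl}
\langle\iota\phi_y,(x-Y_1)^{-1}\iota\phi_y\rangle=\frac{\Phi_y(x)}{x}.
\end{equation}
The number of poles equals the dimension of the eigenspace, so $Y_1$ has the simple spectrum $\cA(y)$ there.
Let $\phi_{u,y}$ be the unit eigenvector with eigenvalue $u$ whose component along $\iota\phi_y$ is positive.
This component is $\alpha_u(y)$ by \eqref{PF}, which proves \eqref{Pa}.
The component $t_v$ along $\Gamma\phi_{y,v}$ satisfies $\beta_v(y)\alpha_u(y)+(v+1)t_v=ut_v$, which proves \eqref{Pb}.
By the remark after \eqref{Sigma}, every sequence of degree $d$ has been obtained exactly once.

{\em Step 2: Transpositions.}
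We argue as for Young's orthogonal form \cite{OV}.
By \eqref{Ra}, $\sigma_i\phi_y-\delta\phi_y$ lies in the joint eigenspace with eigenvalue $\sigma_iy$. It is thus orthogonal to $\phi_y$ and has squared norm $1-\delta^2$.
This settles the case $|y_i-y_{i+1}|=1$.
Otherwise \eqref{Pc} holds with a sign $\varepsilon$ in front of the square root. This sign is the same for $y$ and $\sigma_iy$, and we must show that $\varepsilon=1$.

Let $i\geq2$ and $y=(u,y')$.
If $u\notin\cA(y')$, the claim follows from \eqref{raise}, \eqref{Rd} and induction.
If $u\in\cA(y')$, then $\phi_y=\alpha_u(y')^{-1}\Pi_u\iota\phi_{y'}$ with $\Pi_u$ a spectral projection of $Y_1$.
Since $\sigma_i$ commutes with $\Pi_u$, and $\alpha_u(y')$ depends only on the set $y'$, the claim follows in the same way.

Let $i=1$ and $y=(u,u',y')$ with $|u-u'|\geq2$. Up to exchanging $u$ and $u'$ there are three cases.
\begin{itemize}
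\item If $u,u'\notin\cA(y')$, then $\phi_y=\Gamma^2\phi_{y',u-1,u'-1}$, and likewise for $\sigma_1y$. We use the last identity in \eqref{Re} and induction.
\item If $u,u'\in\cA(y')$, the vector $\iota\iota\phi_{y'}$ has positive components $t$ and $t'$ along $\phi_y$ and $\phi_{\sigma_1y}$. It is fixed by $\sigma_1$, so $(1-\delta)t=\varepsilon\sqrt{1-\delta^2}\,t'$ and $\varepsilon=1$.
\item If $u\notin\cA(y')$ and $u'\in\cA(y')$, then \eqref{raise} and $\sigma_1\iota\Gamma=\Gamma\iota$ give
\[
\varepsilon\sqrt{1-\delta^2}\,\alpha_{u'}(y'\cup u)=\langle\sigma_1\phi_y,\iota\phi_{u,y'}\rangle
=\langle\phi_{u',y',u-1},\iota\phi_{y',u-1}\rangle>0 .
\]
\end{itemize}

{\em Step 3: The map $D$.}
For $N=1$ both sides of \eqref{Pd} vanish.
Let $N\geq2$, and let $y=(u,y')\in\cY_{N-1}$ have degree $d+1$.
By \eqref{Rb} and a comparison of degrees, $D\phi_y=\sum_{v\in\cB(y)}b_v\phi_{y,v}$ for some numbers $b_v$. Fix $v\in\cB(y)$.

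Suppose first that $u\in\cA(y')$. Then $u\neq v+1$, because $v\notin y'$.
The component of $D\iota\phi_{y'}=\iota D\phi_{y'}$ along $\phi_{u,y',v}$ gives
\[
\alpha_u(y')\,b_v=\beta_v(y')\,\alpha_u(y'\cup v),
\]
and $b_v=\beta_v(y)$ follows from \eqref{ratio}.

Suppose next that $u\notin\cA(y')$, and put $y''=(y',u-1)$. By \eqref{raise} and \eqref{Rf},
\begin{equation}
\label{Dy}
D\phi_y=\Gamma\sigma_{N-1}D\phi_{y''}+\iota\phi_{y''}.
\end{equation}
If $u\neq v+1$, then $v+1\in y'$, so that also $u\neq v+2$. Moreover $\phi_{y,v}=\Gamma\phi_{y',v,u-1}$.
Using \eqref{Pc} and \eqref{Pd} at stage $(N,d-1)$, and then \eqref{ratio} twice, we get
\[
b_v=\sqrt{1-(u-1-v)^{-2}}\;\beta_v(y'')=\sqrt{\frac{u-v}{u-v-1}}\;\beta_v(y')=\beta_v(y).
\]
If $u=v+1$, then $\phi_{y,v}=\phi_{u,y''}$ with $u\in\cA(y'')$.
Now only the first term in \eqref{Pc} contributes to \eqref{Dy}, and \eqref{Pa} and \eqref{Pb} give
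\[
b_v=\alpha_u(y'')\Bigl(1+\sum_{w\in\cB(y'')}\frac{\beta_w(y'')^2}{(u-w-1)^2}\Bigr)=\frac1{\alpha_u(y'')} .
\]
The last equality holds since, by \eqref{PF}, the bracket is the derivative of $x/\Phi_{y''}(x)$ at $x=u$.
Finally $\alpha_u(y'')^{-2}=u/\Phi_{y'}(u)=\beta_v(y)^2$, again by \eqref{PF}.
\end{proof}

We now symmetrize. For $y\in\cY_N$ and $|S|=N$ let
\begin{equation}
\label{fS}
\kappa(y)=\frac1{\sqrt{N!}}\prod_{i<j}\Bigl(1+\frac1{y_i-y_j}\Bigr)^{1/2},\qquad f_S=\sum_y\kappa(y)\phi_y ,
\end{equation}
where the sum is over the orderings of $S$.
By \eqref{Pc}, a vector $\sum_yt(y)\phi_y$ is symmetric if and only if $\sqrt{1+\delta}\,t(\sigma_iy)=\sqrt{1-\delta}\,t(y)$ whenever $y_i>y_{i+1}$.
These equations determine all $t(y)$ from the values on decreasing sequences, and $\kappa$ solves them.
The sum of $\kappa(y)^2$ over the orderings of $S$ equals $1$: as a function of the elements of $S$ it is symmetric with at most simple poles on the diagonals, hence a polynomial, and it tends to $1$ when all differences are large.
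Thus the $f_S$ form an orthonormal basis of $\cF$.

If $\kappa(y)\neq0$, then $\Sigma(y)$ is the set of heads of $S$. This gives the formula for $M$ in \eqref{Hferm}, and the one for $H$ follows from $H+M=\sum_iY_i$.

The same argument shows that each of the two families
\begin{equation}
|u;S\rangle=\sum_y\kappa(y)\phi_{u,y},\qquad |S;v\rangle=\omega\sum_y\kappa(y)\phi_{y,v}\qquad(|S|=N,\ u,v\notin S)
\end{equation}
is an orthonormal basis of $\cV_N$. By \eqref{Rc}, $K=\omega(Y_{N+1}+1)\omega^{-1}$ on $\cV_N$. Hence
\begin{equation}
\label{LK}
L|u;S\rangle=u|u;S\rangle,\qquad K|S;v\rangle=(v+1)|S;v\rangle,\qquad L-K+2=1+\sum_{j>1}\sigma_{1j}=\va\va^\dag .
\end{equation}
Splitting off the first or the last entry in \eqref{fS} yields
\begin{equation}
\label{af}
\va f_R=\sum_{u\in R}J^+_u(R)\,|u;R\setminus u\rangle=\sum_{v\in R}J^-_v(R)\,|R\setminus v;v\rangle .
\end{equation}
We claim that, for $v\in R$,
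\begin{equation}
\label{change}
|R\setminus v;v\rangle=\begin{cases}\displaystyle\sum_{u\in R}\frac{J^+_u(R)J^-_v(R)}{u-v+1}\,|u;R\setminus u\rangle&(v-1\notin R),\\[3ex]
-|v-1;R\setminus(v-1)\rangle&(v-1\in R).\end{cases}
\end{equation}
By \eqref{Pc}, the left hand side is a combination of the vectors $|u;R\setminus u\rangle$, $u\in R$.
By \eqref{LK} and \eqref{af},
\[
(u-v+1)\,\langle u;R\setminus u\,|\,R\setminus v;v\rangle=J_u^+(R)J^-_v(R).
\]
This proves the first case. In the second case $J_v^-(R)=0$, so the claim holds up to a sign.

To find this sign put $u=v-1$ and $|R|=N+1$, and use induction on $N\geq1$.
Write $r*\phi_y=\phi_{r,y}$, extended linearly.
Since $\omega=\sigma_1\cdots\sigma_N$, and $\sigma_{i+1}(r*g)=r*(\sigma_ig)$ by \eqref{Pc}, we have
\[
|R\setminus v;v\rangle=\frac1{\sqrt N}\sum_{r\in R\setminus v}J^+_r(R\setminus v)\;\sigma_1\bigl(r*|R\setminus\{r,v\};v\rangle\bigr).
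\]
We check that each term has non-positive components along all $\phi_{u,\ldots}$.
For $r\neq u$, the induction hypothesis shows that $\sigma_1$ acts on a non-positive combination of vectors $\phi_{r,u,\ldots}$, and we use \eqref{Pc}.
For $r=u$, the first case of \eqref{change} shows that $\sigma_1$ acts on a non-negative combination of vectors $(r'-u)^{-1}\phi_{u,r',\ldots}$, and the relevant entry of $\sigma_1$ is $(u-r')^{-1}$.
(For $N=1$ only $r=u$ occurs.)
Since $|u;R\setminus u\rangle$ has non-negative components, \eqref{change} follows.

It remains to collect these formulas.
We represent $\sum t(u,S)|u;S\rangle$ by the column with entries $\sum_St(u,S)|S\rangle$, and similarly for the second basis.
By \eqref{af} and \eqref{Pa}, $\va$ and $\iota^\dag$ are represented in the first basis by $\xi$ and $\alpha$.
By \eqref{Pd} and \eqref{af}, $T^\dag L\iota=\omega D$ and $\va^\dag$ are represented in the second basis by $\beta$ and $\eta$.
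By \eqref{Pb}, $A$ is the matrix of $T^\dag=\omega\Gamma^\dag$ from the first basis to the second.
By \eqref{change}, $B$ is the change from the second basis to the first.
Therefore \eqref{achi} turns into \eqref{main}. \QED

\medskip
To obtain Corollary~\ref{Cor:Heis}, note that $H+M=\sum_ss\,n_s$ and that $a_k$ lowers $M$ by $k$.
A term in \eqref{paths} thus changes $H$ by $\sum_j(v_j+1)-\sum_ju_j$.
By \eqref{LK}, the corresponding phase is produced by inserting $\ee^{-\ii tL}$ at each index $u_j$ and $\ee^{\ii tK}$ at each index $v_j$. \QED

\section{Inversion of the transformation}
\label{sec:Inv}
From now on we identify $f_S$ with $|S\rangle$. Our aim is to write $n_s$ and $c_s$ in terms of the bosons.

\subsection{Fermions from bosons}
Adding a fermion at the site $s$ changes $M$ by $s(1-n_{s-1})-(s+1)n_{s+1}$.
This takes four different values for $s\geq1$, and we need one boson operator for each of them. Let
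\begin{equation}
X_0=a_0+\chi_0^\dag,\qquad X_s=a_s+a_0+\chi_0^\dag+\chi_s^\dag\quad(s\geq1).
\end{equation}
With $\theta(x)\equiv(x-1)/(x+1)$, define the strictly positive string
\begin{equation}
\label{Z}
Z_s=\zeta_s\prod_{r\leq s-2}\theta(s-r)^{n_r(1-2n_{s-1})}\prod_{r\geq s+2}\theta(r-s)^{n_r(1-2n_{s+1})},
\end{equation}
where
\[
\zeta_s=1,\quad \frac2s,\quad 2(s+1),\quad \frac4{s(s+1)}\qquad\text{for}\qquad (n_{s-1},n_{s+1})=(0,0),\ (1,0),\ (0,1),\ (1,1),
\]
respectively.

\begin{theorem}
\label{Thm:Inv}
For $s\notin S$,
\begin{equation}
\label{diag}
\langle f_S,X_sf_{S\cup s}\rangle=Z_s(S)^{1/2}.
\end{equation}
Moreover, with $L$ as in \eqref{L} and $Q=\sum_r3^rn_r$,
\begin{subequations}
\begin{align}
1-2n_s&=\sgn\bigl(\iota^\dag(s+\tfrac12-L)^{-1}\iota\bigr),\label{ninv}\\
c_s&=(-1)^{n_0+\cdots+n_{s-1}}Z_s^{-1/2}\int_0^{2\pi}\frac{dt}{2\pi}\,\ee^{\ii3^st}\,\ee^{\ii tQ}X_s\,\ee^{-\ii tQ}.\label{cinv}
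\end{align}
\end{subequations}
\end{theorem}

In particular, if none of $s-1,s,s+1$ lies in $S$, then the spectral weight of the eigenstate $f_{S\cup s}$ in $a_s^\dag f_S$ is $\prod_{r\in S}(|s-r|-1)/(|s-r|+1)$.

\subsection{Proof of Theorem~\ref{Thm:Inv}}
We need three lemmas.

\begin{lemma}
\label{Lem:deg}
If $k$ is larger than every head of $S$, then $a_kf_S=0$.
\end{lemma}

(This is a degree bound, which we verify in Appendix~\ref{app:deg}.)

\begin{lemma}
\label{Lem:spec}
If $\langle f_S,a_kf_R\rangle\neq0$, then no element of $S$ exceeds $\max R$.
Moreover, let $X$ be $a_k$ or $\chi_k$, let $R$ and $S$ agree at all sites $\geq r-1$, and let $r\notin R$. Then
\begin{equation}
\langle f_{S\cup r},Xf_{R\cup r}\rangle=\frac{\prod_{x\in R\setminus S}\theta(r-x)^{1/2}}{\prod_{x\in S\setminus R}\theta(r-x)^{1/2}}\,\langle f_S,Xf_R\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Consider a term in \eqref{main} with a non-zero matrix element from $R$ to $S$, and let $u_j,v_j$ be its indices.
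All $\phi_y$ occurring in one of the vectors $f_S$, $|u;S\rangle$ or $|S;v\rangle$ have the same set $\Sigma(y)$, since \eqref{Pc} only connects sequences with equal $\Sigma$.
For the same reason $\va$, $\va^\dag$ and the change of basis preserve $\Sigma$.
By \eqref{Sigma}, and disregarding the element $0$, $\iota^\dag$ preserves $\Sigma$, whereas a factor $A_{vu}$, or the initial factor $\beta_v$, replaces $v+1$ by $v$.
If $\nu_S(x)$ is the number of heads of $S$ larger than $x$, we therefore have, for $x\in\N_0$,
\[
\#\{j:v_j=x\}=\nu_R(x)-\nu_S(x),\qquad \#\{j:u_j=x\}-\#\{j:v_j=x\}=1_R(x)-1_S(x).
\]
The first identity gives $v_j<\max R$, which implies the first claim.

For the second claim, these identities show that all indices are $\leq r-2$, both for $(R,S)$ and for $(R\cup r,S\cup r)$.
For such indices, occupying the site $r$ multiplies $\xi_u$, $\alpha_u$, $\beta_v$ and $\eta_v$ by the square roots of
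\[
\frac{r-u-1}{r-u},\qquad\frac{r-u}{r-u+1},\qquad\frac{r-v}{r-v-1},\qquad\frac{r-v+1}{r-v},
\]
respectively.
The entries $A_{v,v+1}$ and $B_{u,u+1}$ do not change. They obey the same rule, because the factors for $\beta_v\alpha_{v+1}$ cancel, and so do those for $\xi_u\eta_{u+1}$.
Hence every term is multiplied by $\prod_j\theta(r-u_j)^{1/2}/\prod_j\theta(r-v_j)^{1/2}$, which is the stated factor.
\end{proof}

\begin{lemma}
\label{Lem:top}
If all elements of $S$ are $\leq s-2$, then $a_sf_{S\cup s}=g(S)f_S$ with $g(S)=\prod_{r\in S}\theta(s-r)^{1/2}$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, starting from $f_{\{s\}}=z_1^s$.
Let $S\neq\emptyset$ and $k\in\N_0$.
By Lemmas~\ref{Lem:deg} and~\ref{Lem:spec}, the only basis vectors in $a_kf_{S\cup s}$ that can survive $a_s$ are $f_{S'\cup s}$ with $S'\subset\{0,\ldots,s-2\}$.
All sets occurring in $a_kf_S$ are among these $S'$.
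Lemma~\ref{Lem:spec} with $r=s$ and the induction hypothesis now give
\[
a_ka_sf_{S\cup s}=a_sa_kf_{S\cup s}=\sum_{S'}\frac{g(S)}{g(S')}\langle f_{S'},a_kf_S\rangle\,g(S')f_{S'}=g(S)\,a_kf_S .
\]
A vector in $\cF_{|S|}$ which is annihilated by all $a_k$ is zero, and the lemma follows.
\end{proof}

We turn to \eqref{diag}. By momentum conservation only one term of $X_s$ contributes, namely $a_s$, $a_0$, $\chi_0^\dag$ or $\chi_s^\dag$ in the four cases listed after \eqref{Z}. Put
\begin{equation}
\label{Theta}
\Theta_S(x)=\Phi_S(x)\Phi_S(x+1)=\prod_{r\in S}\frac{x-r+1}{x-r-1}.
\end{equation}
For $k=0$, \eqref{main} reads $a_0=\sum_s\alpha_s\xi_s$ and $\chi_0=\sum_s\eta_s\beta_s$.
These operators have non-negative matrix elements, and by \eqref{PF}, for $s\notin S$,
\begin{equation}
\label{a0}
\langle f_S,a_0f_{S\cup s}\rangle^2=\Res_{x=s}\frac{\Theta_S(x)}{x},\qquad
\langle f_{S\cup s},\chi_0f_S\rangle^2=-\Res_{x=s}\frac{x+1}{\Theta_S(x)} .
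\end{equation}
This is \eqref{diag} in the cases $(1,0)$ and $(0,1)$.

In the other two cases we first remove the elements $r\geq s+2$ with Lemma~\ref{Lem:spec}, which produces the last product in \eqref{Z}.
The case $(0,0)$ is then Lemma~\ref{Lem:top}.
In the case $(1,1)$ we are left with $S=S_0\cup(s+1)$ and $\max S_0=s-1$.
Lemma~\ref{Lem:deg} gives $\chi_sf_S=(a_0^\dag)^2a_{s+1}f_S$.
To reach $S\cup s$ from $S_0$, the two factors $a_0^\dag$ must add first $s$ and then $s+1$.
By Lemma~\ref{Lem:top} and \eqref{a0}, $\langle f_{S\cup s},\chi_sf_S\rangle$ is positive with square
\[
\frac1{\Theta_{S_0}(s+1)}\cdot\frac2s\prod_{r\in S_0,\;r\leq s-2}\theta(s-r)^{-1}\cdot\frac{2}{s+1}\,\Theta_{S_0}(s+1)=Z_s(S).
\]
This proves \eqref{diag}.

By \eqref{Pa} and \eqref{PF}, $\iota^\dag(x-L)^{-1}\iota f_S=x^{-1}\Phi_S(x)f_S$.
At $x=s+\frac12$ the factor of $\Phi_S$ belonging to $r$ is negative exactly for $r=s$, which proves \eqref{ninv}.
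Finally, $Q(R)-Q(S)=3^s$ holds only if $s\notin S$ and $R=S\cup s$, since expansions in base three with digits $0,\pm1$ are unique.
The integral in \eqref{cinv} thus keeps precisely the matrix elements in \eqref{diag}, and it equals $Z_s^{1/2}d_s$. \QED

\section{Green's function of the Laughlin state}
\label{sec:Laughlin}
Let $\Psi_N=\Delta^2/\|\Delta^2\|\in\cF_N$, $N\geq1$, be the normalized Laughlin state.
Since $a_k\Psi_N\in\ker H$, the part of the Green's function which describes removal of a particle does not depend on time.
We compute the other part,
\begin{equation}
G_{N,k}(t)=\langle\Psi_N,a_k\,\ee^{-\ii tH}a_k^\dag\Psi_N\rangle .
\end{equation}

\subsection{Exact spectral weights}
Let $w_j=4^{-j}\binom{2j}{j}$. For $k\geq1$ we consider integers $l,m$ with
\begin{equation}
\label{range}
0\leq l\leq m\leq N-1,\qquad s\equiv k+l+m\geq2N-1,
\end{equation}
and we define
\begin{subequations}
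\begin{align}
W&=\frac{(s+1)(s-2N+1)}{(s-2l)(s-2l+1)(s-2m-1)(s-2m)}\cdot\frac{(2m-2l+1)\,w_lw_{N-1-m}}{(2m+1)(2N-1-2l)\,w_mw_{N-1-l}},\label{W}\\
\rho_1&=\frac{2l}{2l-1}\cdot\frac{2m-2l+2}{2m-2l+1}\cdot\frac{s-2l}{s-2l+2}\,(2N-2l),\\
\rho_2&=\frac{2m+1}{2m}\cdot\frac{2m-2l}{2m-2l+1}\cdot\frac{s-2m-1}{s-2m+1}\,(2N-2m-1),\\
\rho_3&=2\,\frac{s+2}{s+1}\cdot\frac{s-2l+1}{s-2l+2}\cdot\frac{s-2m}{s-2m+1}\,(s-2N+2).
\end{align}
\end{subequations}
Here $(s-2N+1)/(s-2m-1)$ is to be read as $1$ if $m=N-1$, and $\rho_2$ as $0$ if $l=m$.

\begin{prop}
\label{Prop:Green}
We have $G_{N,0}(t)=\frac{2N}{2N-1}\ee^{-\ii(2N-1)t}$ and, for $k\geq1$,
\begin{equation}
\label{G}
G_{N,k}(t)=\frac{(k-2N+1)_+}{k+1}+\sum_{l,m}W\Bigl(\rho_1\ee^{-\ii(2l-1)t}+\rho_2\ee^{-2\ii mt}+\rho_3\ee^{-\ii(s+1)t}\Bigr),
\end{equation}
with the sum over the range in \eqref{range}.
Each non-zero term is the contribution of a single eigenstate $f_R$.
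\end{prop}

(For the proof see Section~\ref{subsec:ProofGreen}.)

The numbers $l,m$ locate two quasi-holes, and $s$ locates one particle beyond the edge of the Laughlin state.
The added fermion forms a pair either next to one of the quasi-holes or with that particle, and these are the three terms in \eqref{G}.
For $N=2$ and $k=1,2,3$ the formula gives $G_{2,k}(0)=7/3,\,4/3,\,1$, which are the values of $1+\|a_k\Psi_2\|^2$.

\begin{cor}
\label{Cor:Limit}
Let $N\to\infty$ and $k/N\to\tau$ with $\tau>0$, $\tau\neq1$. For every bounded continuous function $F$,
\begin{multline}
\label{limit}
\langle\Psi_N,a_kF(H/2N)a_k^\dag\Psi_N\rangle\longrightarrow\Bigl(1-\frac2\tau\Bigr)_+F(0)\\
+\frac14\iint\frac{p(p-1)(y-x)\bigl[(1-x)F(x)+(1-y)F(y)+2(p-1)F(p)\bigr]}{(p-x)^2(p-y)^2\sqrt{x(1-x)y(1-y)}}\,dx\,dy,
\end{multline}
where $p=(\tau+x+y)/2$ and the integral is over $0<x<y<1$, $p>1$.
\end{cor}

(The limit is justified in Appendix~\ref{app:limit}.)

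\subsection{Proof of Proposition~\ref{Prop:Green}}
\label{subsec:ProofGreen}
By \eqref{Hferm}, $\ker H\cap\cF_N$ is spanned by the $f_S$ with $S=\{\lambda_j+2(N-j):1\leq j\leq N\}$, where $\lambda$ is a partition with at most $N$ parts.
Let $P_\lambda$ be the monic Jack polynomials with parameter $1/2$.
We use two facts about them.
First, they are triangular with respect to dominance order and orthogonal for the weight $|\Delta|^4$ on the torus \cite[Section~VI.10]{Mac}.
Second, the power sum $p_k=\sum_jz_j^k$ has the expansion \cite{HSS}
\begin{equation}
\label{pk}
p_k=k\sum_{|\lambda|=k}\frac{\prod_{(i,j)\in\lambda,\;(i,j)\neq(1,1)}\bigl((j-1)-2(i-1)\bigr)}{\prod_{(i,j)\in\lambda}\bigl(\lambda_i-j+1+2(\lambda'_j-i)\bigr)}\,P_\lambda ,
\end{equation}
with $\lambda'$ the conjugate partition.

By Lemmas~\ref{Lem:deg} and~\ref{Lem:top}, the lexicographically leading monomial of $f_S$ has the exponents $\lambda_j+2(N-j)$ and the coefficient $(C(S)/N!)^{1/2}$, where $C(S)=\prod_{r<r'}\theta(r'-r)$ with $r,r'\in S$.
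Since Gram-Schmidt orthogonalization is unique,
\begin{equation}
\label{Jack}
f_S=(C(S)/N!)^{1/2}\Delta^2P_\lambda .
\end{equation}
In particular $\Psi_N=f_\Lambda$ with $\Lambda=\{0,2,\ldots,2N-2\}$.
As $\Theta_\Lambda(x)=(x+1)/(x-2N+1)$, the result for $k=0$ follows from \eqref{a0}. Let $k\geq1$ from now on.

We first treat the states $f_R\in\cF_{N+1}$ of energy zero.
Such a state is a multiple of $\Delta^2\prod_j(z-z_j)^2P_\lambda(z,z_1,\ldots,z_N)$, where $\Delta$ refers to $z_1,\ldots,z_N$.
Its part of degree $N(N-1)$ in these variables is a multiple of $\Delta^2z^{2N}P_\lambda(z,0,\ldots,0)$, and this vanishes if $\lambda_2>0$.
So $\langle\Psi_N,a_kf_R\rangle\neq0$ forces $R=\Lambda\cup k$ with $k\geq2N$.
By Lemma~\ref{Lem:top} the weight of this state is $1/\Theta_\Lambda(k)$, which is the first term in \eqref{G}.

For the states of positive energy we use
\begin{equation}
\label{key}
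k\,a_k^\dag\Psi_N-(H-2N+1)\,a_0^\dag\,p_k\Psi_N\in\ker H .
\end{equation}
To see this let $f=\Delta^2g\in\cF_N$, take variables $z_0,\ldots,z_N$, and let $f^{(j)}$ be $f$ evaluated at all variables except $z_j$.
Then $\sqrt{N+1}\,a_k^\dag f=\sum_jz_j^kf^{(j)}$, and \eqref{hij} gives
\[
\sqrt{N+1}\,Ha_0^\dag f=2\sum_{i<j}\frac{z_if^{(j)}-z_jf^{(i)}}{z_i-z_j}.
\]
For $z_0=z_1$ we have $f^{(0)}=f^{(1)}=f$ and $f^{(j)}=0$ for $j\geq2$. The two expressions then become $2z_1^kf$ and
\[
2\frac{\partial(z_1f)}{\partial z_1}-4\sum_{j\geq2}\frac{z_j}{z_1-z_j}f=2\Delta^2\Bigl(2N-1+z_1\frac\partial{\partial z_1}\Bigr)g .
\]
Taking $g=1$ and $g=p_k$, we see that the vector in \eqref{key} vanishes for $z_0=z_1$. This proves \eqref{key}.

Now $p_k\Psi_N\in\ker H$, and $a_0^\dag$ adds one fermion.
By \eqref{key}, the states of positive energy in $a_k^\dag\Psi_N$ are therefore among the $f_{S\cup u}$ with $f_S\in\ker H$, $u-1\in S$ and $u+1\notin S$.
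Such a state has energy $u$, so it determines $u$ and $S$. By \eqref{a0},
\begin{equation}
\label{weight}
\langle f_{S\cup u},a_k^\dag\Psi_N\rangle^2=\frac{\langle f_S,p_k\Psi_N\rangle^2}{k^2}\;(u-2N+1)^2\Res_{x=u}\frac{\Theta_S(x)}{x}.
\end{equation}

The coefficient in \eqref{pk} vanishes if $(2,3)\in\lambda$, so we may assume $\lambda_2\leq2$.
Let $l$ be the number of zeros among $\lambda_2,\ldots,\lambda_N$, let $m-l$ be the number of ones among them, and let $s=\lambda_1+2N-2$. Then $k=s-l-m$ and $S=S'\cup s$, where
\begin{equation}
\label{Sprime}
S'=\{2j:0\leq j<l\}\cup\{2j+1:l\leq j<m\}\cup\{2j+2:m\leq j\leq N-2\}.
\end{equation}
This accounts for all pairs in \eqref{range} except those with $s=2N-1$ and $m<N-1$, for which $W=0$.

The first factor in \eqref{weight} is a Calogero-Sutherland density form factor \cite{Ha,LPS} divided by $k^2$. We check in Appendix~\ref{app:W} that it equals $W$.
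The product in \eqref{Theta} telescopes on each of the three parts of $S'$, which gives
\begin{equation}
\label{ThetaS}
\Theta_{S'}(x)=\frac{(x+1)(x-2l)(x-2m-1)}{(x-2l+1)(x-2m)(x-2N+1)},\qquad\Theta_S(x)=\Theta_{S'}(x)\,\frac{x-s+1}{x-s-1}.
\end{equation}
The pole at $u=2N-1$ does not contribute to \eqref{weight}.
The remaining poles $u\geq1$ are among $2l-1$, $2m$ and $s+1$, and for these the last two factors in \eqref{weight} give $\rho_1$, $\rho_2$ and $\rho_3$. \QED

\section{Concluding remarks}
\label{sec:Con}
Theorems~\ref{Thm:Main} and~\ref{Thm:Inv} provide a boson-fermion correspondence which preserves the particle number and turns the contact interaction in \eqref{H} into a diagonal operator.
The general matrix elements in \eqref{paths} are finite sums.
We obtained product formulas for two families of them, and we do not know a closed form in general.

Proposition~\ref{Prop:phi} holds for distinguishable particles, so it should also be useful for chiral gases with several components.
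Another natural problem is to derive the classical inverse spectral formula of \cite{GG3} from \eqref{psi} in a limit of long clusters.
The analogy between the two guided our construction, but we have not proved such a limit.

\appendix
\section{Computation details and proofs}
\label{app}
Here we supply the verifications which were postponed in the main text.

\subsection{Apropos Section~\ref{sec:Model}}
\subsubsection{Proof of Lemma~\ref{Lem:Rel}}
\label{app:Rel}
In total degree $p+q=d$, $r_{ij}$ connects the exponents $p$ and $m$ of $z_i$ if and only if $p+m<d$. Hence $r_{ij}$ is self-adjoint.
One reads off from \eqref{Y} and \eqref{hij} that $r_{ij}+r_{ji}+\sigma_{ij}=h_{ij}$ and, for $j>1$,
\[
r_{j1}\iota=0,\qquad r_{j1}T=T(r_{j1}+\sigma_{1j}),\qquad T^\dag(r_{1j}+\sigma_{1j})T=r_{1j},\qquad
(r_{1j}+\sigma_{1j})z_j^q=z_j^q+z_1\frac{z_j^q-z_1^q}{z_j-z_1}.
\]
The operators $U_i=Y_i-\sum_{j>i}\sigma_{ij}$ are permuted by permutations of the variables.
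This gives \eqref{Ra}, and also $\omega Y_N\omega^{-1}=U_1$ and $\omega Y_i\omega^{-1}=Y_{i+1}+\sigma_{1,i+1}$ for $i<N$.
Together with the four identities above, it yields \eqref{Rc} and the first two relations in \eqref{Rb}.

To prove commutativity, first let $N=2$.
In degree $d$, the symmetric matrix $Y_1$ has all column sums equal to $d+1$. It therefore commutes with $h_{12}$, and hence with $Y_2=d+h_{12}-Y_1$.
For general $N$ and $i<j$ we have $[Y_i,Y_j]=[U_i+\sigma_{ij},U_j]$, so all these commutators are conjugate under permutations.
For $N\geq3$ we have $[Y_2,Y_3]\iota=\iota[Y_1,Y_2]$ and $[Y_2,Y_3]\Gamma=\Gamma[Y_1,Y_2]$.
Induction on $N$ and on the degree shows that all commutators vanish.
The last relation in \eqref{Rb} now follows from $D=\Gamma^\dag Y_1\iota$.

The relations in \eqref{Rd} and \eqref{Re}, and $D\iota=\iota D$, are immediate from the definitions.
For $f\in\cP_{N-1}$, the Leibniz rule for the divided difference in $z_1$ gives
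\[
(D\Gamma f)(z)=z_1\,(Df)(z_2,\ldots,z_{N-1},z_1,z_N)+f(z_2,\ldots,z_N),
\]
which is the second relation in \eqref{Rf}. \QED

\subsection{Apropos Section~\ref{sec:Inv}}
\subsubsection{Proof of Lemma~\ref{Lem:deg}}
\label{app:deg}
We prove a stronger statement by induction on $(N,d)$: if the largest element $e$ of $\Sigma(y)$ is at position $p$, then $\phi_y$ has degree $\leq e$ in each of $z_1,\ldots,z_p$ and degree $<e$ in each other variable.
This is clear for $N=1$.

Let $N\geq2$ and $y=(u,y')$.
By construction, $\phi_y$ is a combination of $\iota\phi_{y'}$ (only if $u\in\cA(y')$) and of vectors $\Gamma\phi_{y',v}$.
In the first case $e$ is the largest element of $\Sigma(y')$ and stands at position $p-1$, so $\iota\phi_{y'}$ obeys the bounds.
In the second case $\Sigma(y',v)$ arises from $\Sigma(y)$ by replacing $v+1$ with $v$, apart from the element $0$.
If $v+1=e$, all degrees of $\phi_{y',v}$ are $\leq e-1$.
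If $v+1<e$, then $e$ stands at position $p-1<N$ of $(y',v)$, so the last variable has degree $<e$.
Either way $\Gamma\phi_{y',v}$ obeys the bounds. The lemma follows from \eqref{fS}. \QED

\subsection{Apropos Section~\ref{sec:Laughlin}}
\subsubsection{Derivation of \eqref{W}}
\label{app:W}
Put $\bar l=N-1-l$ and $\bar m=N-1-m$; these are the lengths of the two columns of $\lambda$ below the first row.
For $\lambda_1\geq2$, the numerator in \eqref{pk} is $\pm(\lambda_1-1)!\,(2\bar l)!!\,(2\bar m-1)!!$, and the denominator is
\[
(\lambda_1-2)!\,(\lambda_1+2\bar l)(\lambda_1-1+2\bar m)\,(2\bar m-1)!!\,(2\bar l)!!\,w_{m-l}.
\]
The coefficient of $P_\lambda$ in $p_k/k$ is thus
\begin{equation}
\label{coef}
\pm\frac{s-2N+1}{(s-2l)(s-2m-1)\,w_{m-l}} .
\end{equation}
For $\lambda_1=1$ it is $\pm(2\bar l)!!/(2\bar l+1)!!$, which agrees with \eqref{coef} under our convention for $m=N-1$.

Next, $1/C(S)=\prod_{x\in S}\Theta_{S\cap[0,x)}(x)$, and in particular $1/C(\Lambda)=(2N-1)!!$.
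The elements with index $j$ in the three parts of \eqref{Sprime} contribute
\[
2j+1,\qquad(2j+2)\frac{2j-2l+1}{2j-2l+2},\qquad(2j+3)\frac{2j-2l+2}{2j-2l+3}\cdot\frac{2j-2m+1}{2j-2m+2},
\]
respectively. Multiplying these gives
\begin{equation}
\label{norm}
\frac{C(\Lambda)}{C(S)}=\Theta_{S'}(s)\,\frac{(2m-2l+1)\,w_{m-l}^2\,w_lw_{\bar m}}{(2m+1)(2\bar l+1)\,w_mw_{\bar l}} .
\end{equation}
By \eqref{Jack}, $\langle f_S,p_k\Psi_N\rangle^2/k^2$ is the square of \eqref{coef} times \eqref{norm}. Inserting \eqref{ThetaS} we obtain $W$.

\subsubsection{Proof of Corollary~\ref{Cor:Limit}}
\label{app:limit}
For $j=1,2,3$ let $g_{N,j}$ be the step function on $[0,1)^2$ which equals $N^2W\rho_j$ on the square $[\frac lN,\frac{l+1}N)\times[\frac mN,\frac{m+1}N)$ for $(l,m)$ as in \eqref{range}, and which is zero elsewhere.
Since $w_n\sim(\pi n)^{-1/2}$, these functions converge almost everywhere to the coefficients of $F(x)$, $F(y)$ and $F(p)$ in \eqref{limit}, extended by zero.
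The three energies in \eqref{G}, divided by $2N$, converge uniformly to $x$, $y$ and $p$.
By Vitali's theorem it suffices to bound $g_{N,j}$ in $L^{5/4}$, uniformly for large $N$.

Below, $c$ denotes constants depending only on $\tau$.
We have $\rho_j\leq cN$, $s+1\leq cN$ and $s-2l\geq k$, and the ratio $(s-2N+1)/(s-2m-1)$ is at most $1$.
Since $m-l+1\leq\min(m+1,N-l)$, the second fraction in \eqref{W} is at most $c\,[(l+1)(N-m)]^{-1/2}$. Therefore
\[
W\rho_j\leq\frac{c}{(s-2m)\sqrt{(l+1)(N-m)}} .
\]
Put $l'=l+k-N$. Then \eqref{range} gives $l'\geq0$, and $s-2m=l'+N-m\geq(l'+1)^{3/4}(N-m)^{1/4}$.
Because $\tau\neq1$, one of the numbers $l+1$ and $l'+1$ is at least $N/c$. It follows that
\[
N^2W\rho_j\leq c\,\Bigl[\Bigl(\frac{l+1}N\Bigr)^{-3/4}+\Bigl(\frac{l'+1}N\Bigr)^{-3/4}\Bigr]\Bigl(\frac{N-m}N\Bigr)^{-3/4}.
\]
As $\frac34\cdot\frac54<1$, this gives the required bound. \QED

\end{document}
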